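\documentclass[aps,onecolumn,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sump}{\sum\nolimits'}
\begin{document}

\title{Higher Virial Coefficients of an Ideal Gas of Non-Abelian Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all the virial coefficients of the ideal gas of $SU(2)$ non-Abelian Chern-Simons particles through third order in the inverse level $1/k$, for any isospin and for hard-core or soft-core $s$-wave boundary conditions. Each coefficient is reduced to a finite sum of one- and two-dimensional integrals of rational functions, and the third one is given in closed form. We also derive a relation, exact in $k$, between the third virial coefficients of a boson-based and a fermion-based gas. For hard-core particles of isospin $1/2$ it reads $B_3^+-B_3^-=-3(k-1)\lambda_T^4/8k^3$. The soft-core violation of the relation $E=PA$ is obtained at all orders in the density.
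\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Fractional statistics; Non-Abelian anyons; Chern-Simons theory; Virial expansion.

\section{Introduction}

In the plane, the exchange of identical particles may multiply the wavefunction by a phase (Abelian anyons) or by a unitary matrix (non-Abelian anyons). Such particles form an interacting system even when no force acts between them. Their thermodynamics is usually approached through the expansion of the pressure in the density $\rho$,
\begin{equation}
P=\rho k_BT\,[1+B_2\rho+B_3\rho^2+\dots].
\end{equation}

For hard-core Abelian anyons with statistical parameter $\alpha$, the coefficient $B_2$ was found exactly in \cite{ASWZ}. All the $B_n$ are known to second order in $\alpha$ \cite{DO,EV}, and $B_3$ and $B_4$ have been studied numerically \cite{MMO}. Sen showed that $B_3$ is invariant under the mirror transformation $\alpha\to1-\alpha$ \cite{Sen}.

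The standard non-Abelian model is the gas of non-Abelian Chern-Simons (NACS) particles \cite{NACS}. Its hard-core $B_2$ was discussed in \cite{hard}. Mancarella, Trombettoni and Mussardo \cite{MTM} corrected these results and extended them to soft-core boundary conditions. Higher coefficients have been computed in the lowest Landau level \cite{ILO,Poly} and for a gauge group of infinite rank \cite{GGS}. A recent treatment of dilute anyon gases keeps the fusion rules but neglects braiding \cite{NMG}. To our knowledge, for $SU(2)$ in zero field the dependence of $B_n$ on the coupling is not available for any $n\geq3$, even at leading order.

In this paper we obtain this dependence for every $n$, through third order in $1/k$. The result is the free energy (\ref{main}), which gives the closed form (\ref{B3sc}) for $B_3$. We start from a Hamiltonian linear in the coupling, as in \cite{MO,DO,ILO}, and encode the boundary condition in a contact term, as in \cite{BL,AB}. The new step is that, after symmetrization, all the singular denominators of the gauge interaction cancel from the third-order diagrams, so that the remaining momentum integrals are elementary. We then adapt the supersymmetry argument of \cite{Sen} to derive the exact relation (\ref{mirror}), which also provides an independent test of the diagrams.

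The first result is one of renormalized perturbation theory. It determines the large-$k$ expansion of $B_n$ at fixed $n$ and isospin, and we make no claim about the convergence of this series or of the virial series. The second result holds at finite $k$.

Section \ref{model} defines the model and its two-body vertex. In Section \ref{virial} we evaluate the diagrams and give the virial coefficients, first for hard-core and then for soft-core particles. Section \ref{exact} contains the exact relation. Section \ref{other} deals with the internal energy and with quantum-dimension weights, and Section \ref{concl} concludes. The Appendices contain the lowest integrals and a comparison with earlier results.

\section{The Model}\label{model}

\subsection{Hamiltonian and Boundary Conditions}

We set $\hbar=M=1$, so that the thermal wavelength obeys $\lambda_T^2=2\pi\beta$, with $\beta=1/k_BT$. Each particle has isospin $l$, with generators $Q^a$ acting on a space of dimension $d=2l+1$. In the holomorphic gauge the $n$-body Hamiltonian is
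\begin{equation}\label{H}
H_n=-\sum_\alpha\left(\partial_{\bar z_\alpha}\nabla_\alpha+\nabla_\alpha\partial_{\bar z_\alpha}\right),\quad
\nabla_\alpha=\partial_{z_\alpha}+\sum_{\alpha'\neq\alpha}\frac{\Omega_{\alpha\alpha'}}{z_\alpha-z_{\alpha'}},\quad
\Omega_{\alpha\alpha'}=\frac2kQ^a_\alpha Q^a_{\alpha'}.
\end{equation}
Let $U$ be an invertible holomorphic solution of the Knizhnik-Zamolodchikov equation $U\nabla_\alpha U^{-1}=\partial_{z_\alpha}$. It maps a wavefunction $\Psi$ to the free, multivalued wavefunction $U\Psi$ of the anyon gauge. For fixed $n$ and large $k$ the monodromy of $U$ can be taken unitary \cite{unitary}. Then $H_n$ is similar to a self-adjoint operator, and $\mathrm{Tr}\,e^{-\beta H_n}$ may be computed in either gauge. As in \cite{MTM}, the isospin trace is the ordinary one.

Under the joint exchange of positions and isospins, $\Psi$ is either symmetric ($\eta=+1$, the case of \cite{MTM}) or antisymmetric ($\eta=-1$). On a pair of total isospin $j=0,\dots,2l$, the operator $\Omega$ and the isospin exchange $\cP$ take the values
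\begin{equation}
\omega_j=\frac{j(j+1)-2l(l+1)}{k},\qquad \cP=(-1)^{j+2l}.
\end{equation}
The trace of $\Omega$ over either particle vanishes. From $\tr Q^aQ^b=\frac13l(l+1)d\,\delta^{ab}$ one also has
\begin{equation}\label{tau}
\tr\cP\Omega=3\tau,\qquad \tr\Omega^2=3\tau^2,\qquad \tau\equiv\frac{2l(l+1)(2l+1)}{3k}.
\end{equation}

The channels with $\eta\cP=1$ contain the $s$-wave. We call them even, and write $\sump$ for a sum over even channels with weight $2j+1$. In each of them the $s$-wave at relative momentum $p$ must have the radial dependence
\begin{equation}\label{bc}
J_{|\omega_j|}(pr)+(p/\kappa_j)^{2|\omega_j|}J_{-|\omega_j|}(pr),\qquad \varepsilon_j\equiv\beta\kappa_j^2\in[0,\infty].
\end{equation}
This is the family without bound states ($\sigma=+1$) of \cite{MTM}, with one parameter per multiplet. The hard-core case is $\varepsilon_j=\infty$. All other partial waves, including those of the odd channels, are taken regular.

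\subsection{Two-Body Vertex}

The Hamiltonian (\ref{H}) has only two-body interactions. We write momenta as complex numbers, so that the Fourier transform of $1/z$ is $2\pi/iq$. The interaction in (\ref{H}) then has the matrix element $2\pi\Omega(p+p')/(p-p')$ between relative momenta $p$ (incoming) and $p'$ (outgoing). We impose $|p|,|p'|<\Lambda$ and add a contact term $g$, equal to $g_j(\Lambda)$ in the even channels and to zero in the odd ones:
\begin{equation}\label{V}
V(p',p)=2\pi(\Omega X+g),\qquad X=\frac{p+p'}{p-p'}.
\end{equation}
This vertex is homogeneous of degree zero, so a connected $m$-body subdiagram has superficial degree of divergence $4-2m$. Only the two-body $s$-wave needs renormalization, and $g$ is fixed by the two-body problem \cite{BL,AB}.

With our cutoff the matching can be done in closed form. The angular average of $X$ is $\mathrm{sgn}(|p|-|p'|)$. Dropping the index $j$, the $s$-wave equation is
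\begin{equation}\label{swave}
(p'^2-E)\phi(p')+\int_0^\Lambda p\,dp\,[g+\omega\,\mathrm{sgn}(p-p')]\,\phi(p)=0.
\end{equation}
Differentiating in $p'$ shows that $\phi\simeq\phi_\infty p^{2\omega-2}$ at large $p$. Define $\psi_0$ by $\int_0^\Lambda p\,\phi\,dp\simeq\psi_0+\phi_\infty\Lambda^{2\omega}/2\omega$. The Hankel transform of $\phi$ then behaves at short distance as
\[
\psi_0+\frac{\phi_\infty}{2\omega}\,\frac{\Gamma(1+\omega)}{\Gamma(1-\omega)}\left(\frac2r\right)^{2\omega}.
\]
After multiplication by $|U|\sim r^\omega$, this agrees with (\ref{bc}) precisely when $\phi_\infty=2\omega\psi_0\kappa^{-2\omega}$. On the other hand, Eq.~(\ref{swave}) at $p'=\Lambda$ gives $(g+\omega)\phi_\infty\Lambda^{2\omega}=2\omega(\omega-g)\psi_0$. Hence
\begin{equation}\label{flow}
g_j(\Lambda)=\omega_j\tanh\left(\omega_j\ln\frac{\kappa_j}{\Lambda}\right),\qquad \frac{dg_j}{d\ln\Lambda}=g_j^2-\omega_j^2.
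\end{equation}
In particular $|g_j|\leq|\omega_j|$ for every $\varepsilon_j$, and we count $g_j$ as a quantity of order $1/k$.

\section{Virial Coefficients}\label{virial}

\subsection{Diagrams}

We use the linked-cluster expansion \cite{NO} with the symmetrized vertex
\begin{equation}\label{Gamma}
V(p',p)+\eta\cP\,V(-p',p)=2\pi\Gamma,\qquad \Gamma=2g+\Omega X+\eta\,\Omega\cP X^{-1}.
\end{equation}
The couplings will enter through the combinations
\begin{equation}\label{G}
G_1=\sump g_j,\quad G_2=\sump(g_j^2-\omega_j^2),\quad G_3=\sump g_j(g_j^2-\omega_j^2),\quad Y=\sump g_j\omega_j.
\end{equation}
For a gas of area $A$ and free energy $F$ we set
\begin{equation}
f=\frac{\beta\lambda_T^2F}{A},\qquad \xi=\frac{\rho\lambda_T^2}{d},\qquad w=1-e^{-\eta\xi}.
\end{equation}
The free gas at density $\rho$ has fugacity $\eta w$ and $f=f_0(\xi)$, with $f_0'=d\ln(\eta w)$ and $f_0(0)=0$.

Consider first a tadpole, which involves forward scattering. There the term $X^{-1}$ of (\ref{Gamma}) vanishes, and the term $X$ multiplies the vanishing partial trace of $\Omega$. The tadpole is therefore a constant, and it only shifts the chemical potential. Summing all tadpoles gives $f_0+G_1\xi^2$.

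Let $\Phi=O(k^{-2})$ be the contribution to $\beta\lambda_T^2P$ of the diagrams without tadpoles, at the shifted fugacity. Expanding the Legendre transform to first order in $\Phi$, one finds
\begin{equation}\label{legendre}
f=f_0(\xi)+G_1\xi^2-\Phi(w)+O(k^{-4}).
\end{equation}
Through third order $\Phi$ has three terms. Each is a ring of vertices joined by ``bubbles'' of two lines, which are either parallel (pp) or antiparallel (ph). With the usual symmetry factors,
\begin{equation}\label{Phi}
\Phi=\frac18\langle\tr\Gamma\Gamma\rangle_2-\frac1{24}\langle\tr\Gamma\Gamma\Gamma\rangle_3^{pp}-\frac\eta6\langle\tr\Gamma\Gamma\Gamma\rangle_3^{ph}.
\end{equation}
The ring with two vertices is at once of pp and of ph type.

To make the brackets explicit, set $\beta=1$ and expand the propagators in powers of the fugacity. A line becomes a sum of terms $e^{-t|p|^2/2}$, over all durations $t>0$ congruent modulo $1$ to the time difference of its ends. A diagram of total duration $n$ carries the factor $w^n$.

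Let the two lines of bubble $i$ have durations $t_i,t_i'$. Their momenta are $q/2\pm p_i$ in a pp ring and $p_i\pm q/2$ in a ph ring. In both cases
\begin{equation}\label{gauss}
2\pi\int\frac{d^2p_i}{(2\pi)^2}\,e^{-t_i|p_i+q/2|^2/2-t_i'|p_i-q/2|^2/2}=\frac{e^{-r_i|q|^2/2}}{t_i+t_i'},\qquad r_i=\frac{t_it_i'}{t_i+t_i'}.
\end{equation}
At fixed $q$ the $p_i$ are independent circular Gaussian variables with means $(\frac12-x_i)q$, where $x_i=t_i/(t_i+t_i')$. The integral over $q$ gives $1/\sum r_i$, and closing the ring requires $\sum t_i$ to be an integer.

In a ph ring, $m_i=t_i+t_i'$ is a positive integer. If $\bar{\mathcal O}$ denotes the Gaussian mean of a function $\mathcal O$ of the momenta, then
\begin{equation}\label{ph}
\langle\mathcal O\rangle_N^{ph}=\sum_nw^n\sum_{m_1+\dots+m_N=n}\ \sum_{s=1}^{n-1}\int_{[0,1]^N}d^Nx\,\frac{\delta(\sum m_ix_i-s)\,\bar{\mathcal O}}{\sum m_ix_i(1-x_i)}.
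\end{equation}
In a pp ring, $e_i=t_i'-t_i$ is an integer. With $u_i=\min(t_i,t_i')$,
\begin{equation}\label{pp}
\langle\mathcal O\rangle_N^{pp}=\sum_{e\in\mathbb Z^N}\sum_{s\geq1}w^{2s+\sum|e_i|}\int_{u_i>0}d^Nu\,\frac{\delta(\sum u_i-s)\,\bar{\mathcal O}}{\prod(2u_i+|e_i|)\,\sum r_i},\qquad r_i=\frac{u_i(u_i+|e_i|)}{2u_i+|e_i|}.
\end{equation}
The cutoff is for now included in $\mathcal O$. Both weights, and the cutoff, are invariant under reversing the cyclic order of the bubbles.

\subsection{Reduction of the Vertices}

\emph{Two vertices.} The second vertex is the first one with $X\to-X$. Using $2\sump\omega_j^2=\tr(1+\eta\cP)\Omega^2$, one finds
\[
\tr\Gamma\Gamma=4G_2+3\tau^2(2-X^2-X^{-2}).
\]
Exchanging the two outgoing lines sends $X$ to $X^{-1}$, so the last two terms contribute equally.

In ph variables, the vertex between bubbles $i$ and $i+1$ has $X=X_i=(p_i-p_{i+1})/q$. We integrate over the $p_i$ at fixed $q$, as an infrared cutoff on the momentum transfer prescribes. The square of a centred circular Gaussian variable has zero mean, so
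\begin{equation}\label{X2}
\overline{X_i^2}=(x_i-x_{i+1})^2.
\end{equation}
This is bounded at $q=0$, and the infrared cutoff can be removed. Therefore
\begin{equation}\label{Phi2}
\frac18\langle\tr\Gamma\Gamma\rangle_2=\frac{G_2}{2}\langle1\rangle_2^{pp}+\frac{3\tau^2}{4}K_2(w),\qquad K_2(w)\equiv\langle1-(x_1-x_2)^2\rangle_2^{ph}.
\end{equation}
The cutoff $\Lambda$ is not needed in $K_2$, because $1-X^2=-4pp'/(p-p')^2$ decays when one relative momentum is large.

\emph{The pp ring.} Here the isospin $j$ of the pair is conserved along the ring. In an odd channel the vertex $\omega_j(X-X^{-1})$ is odd under $p\leftrightarrow p'$. The product of three vertices is then odd under reversal and does not contribute.

In an even channel the vertex between bubbles $1$ and $2$ is $2(g_j+\omega_jy_{12})$, with $y_{12}=(p_1^2+p_2^2)/(p_1^2-p_2^2)$. The terms of odd degree in the $y$'s cancel under reversal. They are absolutely integrable at finite $\Lambda$, since the worst singularity has degree $-3$ in four real variables. For the quadratic terms we use the identity
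\[
y_{12}y_{23}+y_{23}y_{31}+y_{31}y_{12}=-1,
\]
which leaves
\begin{equation}\label{Phipp}
\frac1{24}\langle\tr\Gamma\Gamma\Gamma\rangle_3^{pp}=\frac{G_3}{3}\langle1\rangle_3^{pp}.
\end{equation}

\emph{The ph ring.} Now the vertex acts on $d\times d$ matrices by $\mathcal M\mapsto\mathrm{tr}_2[\Gamma(1\otimes\mathcal M)]$, and it is diagonal on the multiplets of tensor rank $J=0,\dots,2l$. The operators $\Omega$ and $\Omega\cP$ act as $\frac2kQ^a\tr(Q^a\mathcal M)$ and $\frac2kQ^a\mathcal MQ^a$. The contact term is recoupled by a $6j$ symbol. The eigenvalues are thus
\begin{equation}\label{aJ}
a_J+\tau\delta_{J1}X+\frac{c_J}{X},\qquad
a_J=2\eta\sump g_j\begin{Bmatrix}l&l&j\\ l&l&J\end{Bmatrix},\qquad
c_J=\eta\,\frac{2l(l+1)-J(J+1)}{k}.
\end{equation}
Evaluating $\tr(2g\Omega)$ in the two channels gives $3\tau a_1=2Y$.

Terms of odd degree in the $X_i$ again cancel under reversal. The only ones that are not absolutely integrable at $q=0$ are polynomial in the $p_i$, and they cancel at fixed $q$. Since $X_1+X_2+X_3=0$, we have
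\[
\sum_{i<i'}X_iX_{i'}=-\frac12\sum_iX_i^2,\qquad \sum_{i\neq i'}\frac{X_i}{X_{i'}}=-3,\qquad \sum_{i<i'}\frac1{X_iX_{i'}}=0.
\]
The even part of the product of three vertices is therefore the polynomial
\[
a_J^3-\delta_{J1}a_1\Big(3\tau c_1+\frac{\tau^2}{2}\sum_iX_i^2\Big).
\]
Summing over $J$ with weight $2J+1$ and using (\ref{X2}), we obtain
\begin{equation}\label{Phiph}
\langle\tr\Gamma\Gamma\Gamma\rangle_3^{ph}=WK_3(w)-\tau Y\tilde K_3(w),\qquad W\equiv\sum_{J=0}^{2l}(2J+1)a_J^3-6c_1Y,
\end{equation}
where
\begin{equation}
K_3(w)\equiv\langle1\rangle_3^{ph},\qquad \tilde K_3(w)\equiv\Big\langle\sum_{i<i'}(x_i-x_{i'})^2\Big\rangle_3^{ph}.
\end{equation}
These integrals converge without cutoff: the denominator of (\ref{ph}) vanishes only linearly, at corners of a two-dimensional domain.

\subsection{Hard-Core Case}

For $\varepsilon_j=\infty$, Eq.~(\ref{flow}) gives $g_j=|\omega_j|$ at every $\Lambda$. Then $G_2=G_3=0$, the cutoff disappears, and
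\begin{equation}\label{fhc}
f^{h.c.}=f_0+G_1\xi^2-\frac{3\tau^2}{4}K_2(w)+\frac\eta6\left[WK_3(w)-\tau Y\tilde K_3(w)\right]+O(k^{-4}).
\end{equation}
The pressure is $\beta\lambda_T^2P=\xi\partial_\xi f-f$. Writing $f-f_0-G_1\xi^2=\sum_{m\geq2}f_mw^m$ and expanding $w=1-e^{-\eta\xi}$, we find
\begin{equation}\label{Bn}
B_n=\left(\frac{\lambda_T^2}{d}\right)^{n-1}\left\{\frac{\eta^{n-1}\mathcal B_{n-1}}{n!}+\frac{n-1}{d}\left[G_1\delta_{n2}+\eta^n\sum_{m=2}^n(-1)^{n-m}\frac{m!}{n!}S(n,m)f_m\right]\right\}.
\end{equation}
Here $\mathcal B_n$ are the Bernoulli numbers ($\mathcal B_1=-\frac12$) and $S(n,m)$ are the Stirling numbers of the second kind. By (\ref{ph}), each $f_m$ is a finite sum of one- and two-dimensional integrals.

In Appendix \ref{app} we show that
\begin{equation}\label{Kcoef}
\begin{gathered}
K_2=2w^2+3w^3+\left(\frac{11}{3}-\frac{\ln(2+\sqrt3)}{12\sqrt3}\right)w^4+\dots,\\
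K_3=\cC w^3+\dots,\qquad \tilde K_3=(2\cC-3)w^3+\dots,\qquad \cC=\frac4{\sqrt3}\,\mathrm{Cl}_2\!\left(\frac\pi3\right)\simeq2.344,
\end{gathered}
\end{equation}
where $\mathrm{Cl}_2$ is the Clausen function. It follows that
\begin{align}
\frac{B_3^{h.c.}}{\lambda_T^4}&=\frac1{36d^2}-\frac{3\eta\tau^2}{2d^3}+\frac{\cC(W-2\tau Y)+3\tau Y}{3d^3}+O(k^{-4}),\label{B3hc}\\
\frac{B_4^{h.c.}}{\lambda_T^6}&=-\frac{3\tau^2}{4d^4}\left(1-\frac{\ln(2+\sqrt3)}{4\sqrt3}\right)+O(k^{-3}).\label{B4hc}
\end{align}

Take for instance $\eta=+1$. For $l=1/2$ one has $k\tau=1$, $k^2Y=3/4$ and $k^3W=6$. For $l=1$ one has $k\tau=4$, $k^2Y=4$ and $k^3W=8560/9$. Hence
\begin{equation}
\begin{aligned}
B_3^{h.c.}(l=\tfrac12)&=\lambda_T^4\left[\frac1{144}-\frac3{16k^2}+\frac{6\cC+3}{32k^3}+O(k^{-4})\right],\\
B_3^{h.c.}(l=1)&=\lambda_T^4\left[\frac1{324}-\frac8{9k^2}+\frac{8272\,\cC+432}{729k^3}+O(k^{-4})\right].
\end{aligned}
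\end{equation}

\subsection{Soft-Core Case}

For finite $\varepsilon_j$ we also need $\langle1\rangle_2^{pp}$ and $\langle1\rangle_3^{pp}$. In (\ref{pp}) one has $\sum r_i\geq s/2$, so divergences arise only from $u_i\to0$ in bubbles with $e_i=0$. For such a bubble the cutoff replaces $1/2u$ by
\begin{equation}
\frac{1-e^{-u\Lambda^2}}{2u}\ \simeq\ \left(\frac1{2u}\right)_++L\,\delta(u),\qquad L=\frac12\left(\ln\beta\Lambda^2+\gamma_E\right).
\end{equation}
Here $\gamma_E$ is Euler's constant, and the subscript $+$ means that on $[0,1]$ the value of the test function at $u=0$ is subtracted.

Let $I_N(w)$ be the right side of (\ref{pp}) with $\bar{\mathcal O}=1$ and with every factor $1/2u_i$ read as $(1/2u_i)_+$. The term $\delta(u)$ removes one bubble from the ring, and $I_1=\ln^2(1-w)=\xi^2$. Therefore
\[
\langle1\rangle_2^{pp}=I_2+2L\xi^2,\qquad \langle1\rangle_3^{pp}=I_3+3LI_2+3L^2\xi^2.
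\]
Insert these in (\ref{legendre}). For each even channel, the coefficients of $\xi^2$ and of $-I_2/2$ become
\[
g-L(g^2-\omega^2)+L^2g(g^2-\omega^2)\qquad\text{and}\qquad(g^2-\omega^2)(1-2Lg).
\]
By (\ref{flow}) these are the expansions of $g$ and $g^2-\omega^2$ at the scale $\Lambda e^{-L}$. In the third-order terms this change of scale is an effect of order $k^{-4}$.

The cutoff is thus eliminated by using, in (\ref{G}) and (\ref{aJ}), the thermal couplings
\begin{equation}\label{gT}
g_j=|\omega_j|\tanh\left[\frac{|\omega_j|}{2}(\ln\varepsilon_j+\gamma_E)\right].
\end{equation}
We arrive at
\begin{equation}\label{main}
\boxed{\begin{aligned}
f={}&f_0(\xi)+G_1\xi^2-\frac{3\tau^2}{4}K_2(w)-\frac{G_2}{2}I_2(w)\\
&+\frac{G_3}{3}I_3(w)+\frac\eta6\left[WK_3(w)-\tau Y\tilde K_3(w)\right]+O(k^{-4}).
\end{aligned}}
\end{equation}
This is our main result. The five functions of $w$ do not depend on $l$, $k$ or $\varepsilon_j$, and Eq.~(\ref{Bn}) converts (\ref{main}) into all the virial coefficients.

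From Appendix \ref{app},
\begin{equation}\label{Icoef}
I_2=w^3\ln4+\dots,\qquad I_3=-\frac{\pi^2}{8}w^2-\left[\frac{\pi^2}{8}+\frac32\mathrm{Li}_2\!\left(\frac34\right)\right]w^3+\dots
\end{equation}
The first two coefficients are then, up to $O(k^{-4})$,
\begin{align}
\frac{B_2^{s.c.}}{\lambda_T^2}&=-\frac\eta{4d}+\frac1{d^2}\left[G_1-\frac32\tau^2-\frac{\pi^2}{24}G_3\right],\label{B2sc}\\
\frac{B_3^{s.c.}}{\lambda_T^4}&=\frac1{36d^2}-\frac\eta{d^3}\left[\frac32\tau^2+G_2\ln4+G_3\,\mathrm{Li}_2\!\left(\frac34\right)\right]+\frac{\cC(W-2\tau Y)+3\tau Y}{3d^3}.\label{B3sc}
\end{align}
Equation (\ref{B2sc}) agrees with the exact coefficient of \cite{MTM}, as shown in Appendix \ref{comp}.

\section{An Exact Relation for the Third Virial Coefficient}\label{exact}

In this Section we compare two scale-invariant gases with the same $l$ and $k$. The gas $(+)$ has $\eta=+1$ and $g_j=\omega_j$. The gas $(-)$ has $\eta=-1$ and $g_j=-\omega_j$. An even channel has $\varepsilon_j=\infty$ if its $g_j$ is positive and $\varepsilon_j=0$ if it is negative. For $l=1/2$ both gases are hard-core.

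Let $\Omega_t=\Omega_{12}+\Omega_{13}+\Omega_{23}$. We assume that the three-body monodromy is unitary, that $|\omega_j|<1/2$, and that the eigenvalues of $\Omega_t$ lie in $[-1,1]$. These conditions hold for every $l$ at sufficiently large $k$, and for $l=1/2$ whenever $k\geq4$.

We place the particles in a harmonic trap of frequency $\omega_0$ and put $h=\beta\omega_0$. For three particles we use the anyon gauge and the relative coordinates $\zeta_1=(z_1-z_2)/\sqrt2$, $\zeta_2=(z_1+z_2-2z_3)/\sqrt6$. The operators
\begin{equation}
D=\zeta_1\partial_{\bar\zeta_2}-\zeta_2\partial_{\bar\zeta_1},\qquad D^\dagger=\bar\zeta_2\partial_{\zeta_1}-\bar\zeta_1\partial_{\zeta_2}
\end{equation}
generate $su(2)$ together with the relative angular momentum $\mathcal L$. The Laplacian on the unit three-sphere satisfies
\begin{equation}\label{casimir}
1-\Delta_{S^3}=4D^\dagger D+(\mathcal L+1)^2=4DD^\dagger+(\mathcal L-1)^2.
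\end{equation}
Write its eigenvalues as $\mu^2$, with $\mu\geq0$. At the triple coincidence we take the regular radial solution, which continues that of the free gas. Each eigenvalue then contributes $e^{-h(\mu+1)}/(1-e^{-2h})$ to the relative partition function $Z_3'$.

The operator $D$ is odd under every transposition, so it reverses $\eta$ and leaves the monodromy unchanged. It also connects the two sets of boundary conditions. Near $\zeta_1=0$, the channel-$j$ wavefunctions of the gas $(+)$ are superpositions of
\begin{equation}\label{modes}
\zeta_1^{\theta+2m},\qquad\bar\zeta_1^{\,2-\theta+2m},\qquad m=0,1,\dots,
\end{equation}
multiplied by smooth functions of $|\zeta_1|^2$ and $\zeta_2$. Here $\theta=\omega_j$ if $\cP=1$ and $\theta=\omega_j+1$ if $\cP=-1$. For the gas $(-)$ the same list applies with $\theta+1$ in place of $\theta$.

Direct differentiation shows that $D$ maps the first list into the second, and that $D^\dagger$ maps the second into the first. Integration by parts leaves boundary terms of orders $|\zeta_1|^{2\theta+2}$ and $|\zeta_1|^{4-2\theta}$, which vanish. The other two coincidences are equivalent by symmetry. Thus $D$ and $D^\dagger$ are adjoint, and by (\ref{casimir}) they pair all the angular eigenfunctions of the two gases except those in their kernels.

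A function of angular momentum $\mathcal L$ annihilated by $D$ becomes holomorphic when extended off the sphere with degree $\mathcal L$. Near $\zeta_1=0$, the matrix $U$ equals $\zeta_1^{\Omega_{12}}$ times an invertible holomorphic matrix, up to a constant factor on the left. By (\ref{modes}), the function is therefore $U$ times an isospin-valued polynomial in $\zeta_1,\zeta_2$ that is symmetric under permutations. If the polynomial has degree $m$, then $\mu=m+\Omega_t+1$.

Similarly, the kernel of $D^\dagger$ consists of $(U^\dagger)^{-1}$ times antisymmetric polynomials in $\bar\zeta_1,\bar\zeta_2$, with $\mu=m-\Omega_t+1$. Here unitarity ensures that $(U^\dagger)^{-1}$ and $U$ have the same monodromy.

We denote by $\Delta$ the difference between $(+)$ and $(-)$. Counting the two sets of polynomials by Molien's formula gives
\begin{equation}
\Delta Z_3'=\frac{e^{-2h}}{1-e^{-2h}}\,\frac16\sum_{\pi\in S_3}\frac{\tr\left[\cP_\pi\left(e^{-h\Omega_t}-\mathrm{sgn}(\pi)\,e^{h\Omega_t}\right)\right]}{\det(1-e^{-h}\pi)},
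\end{equation}
where $\cP_\pi$ permutes the isospins and the determinant is taken on $(\zeta_1,\zeta_2)$. Explicitly,
\begin{equation}\label{dZ3}
\Delta Z_3'=\frac1{12\sinh h}\left[-\frac{\tr\sinh h\Omega_t}{2\sinh^2(h/2)}+\frac{3\,\tr\cP_{12}\cosh h\Omega_t}{\sinh h}-\frac{4\,\tr\cP_{12}\cP_{23}\sinh h\Omega_t}{1+2\cosh h}\right].
\end{equation}

For two particles, the modes (\ref{modes}) give $\cosh[(1-\theta)h]/2\sinh^2h$ for each isospin state. With the one-body partition function $Z_1=d/4\sinh^2(h/2)$, this yields
\begin{equation}\label{dZ2}
Z_1\Delta Z_2'=\frac d{4\sinh^2h}\left[\tr\cP\cosh h\Omega-\coth\frac h2\ \tr\sinh h\Omega\right].
\end{equation}
To expand these expressions we need the following traces, which follow from (\ref{tau}) and $\tr\Omega_{12}\Omega_{13}\Omega_{23}=3\tau^3$:
\begin{gather*}
\tr\Omega_t=0,\qquad\tr\Omega_t^3=3d\,\tr\Omega^3+18\tau^3,\\
\tr\cP_{12}\Omega_t^2=d\,\tr\cP\Omega^2+12\tau^2,\qquad\tr\cP_{12}\cP_{23}\Omega_t=9\tau.
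\end{gather*}
The divergent terms, and those containing $\tr\Omega^3$ or $\tr\cP\Omega^2$, are the same in (\ref{dZ3}) and (\ref{dZ2}). What remains is
\begin{equation}
\lim_{h\to0}\left(\Delta Z_3'-Z_1\Delta Z_2'\right)=-\frac12\tau(1-\tau)(2-\tau).
\end{equation}

Let $\beta\lambda_T^2P=\sum b_n\nu^n$ be the cluster expansion of the uniform gas in the fugacity $\nu$. In a weak trap, the coefficient of $\nu^n$ in the logarithm of the grand partition function is asymptotic to $b_n/nh^2$ \cite{MO,ILO}. The centre of mass supplies the factor $1/h^2$. Hence
\[
b_1=d,\qquad b_2^\pm=\pm\frac d4-\frac32\tau(1-\tau),\qquad\Delta b_3=-\frac32\tau(1-\tau)(2-\tau).
\]
Inserting these in $B_3=\lambda_T^4(4b_2^2/b_1^4-2b_3/b_1^3)$, we obtain
\begin{equation}\label{mirror}
\boxed{B_3^+-B_3^-=-\frac{3\tau^2(1-\tau)}{(2l+1)^3}\,\lambda_T^4.}
\end{equation}
The Abelian mirror symmetry is thus broken by an exactly computable amount. For $l=1/2$ one has $\tau=1/k$, which gives the formula in the abstract.

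Equation (\ref{mirror}) tests (\ref{B3sc}) for every $l$. Both gases have $G_2=G_3=0$ and $a_J=\eta(\tau\delta_{J1}+c_J)$, where $\eta c_J$ does not depend on $\eta$. It follows that $\Delta Y=3\tau^2$ and $\Delta W=6\tau^3$. The constant $\cC$ then cancels, and (\ref{B3sc}) gives $\Delta B_3=(-3\tau^2+3\tau^3)\lambda_T^4/d^3$, in agreement with (\ref{mirror}). Moreover, all higher orders in $1/k$ cancel from this difference.

\section{Other Thermodynamical Properties}\label{other}

\subsection{Internal Energy}

Reference \cite{MTM} asked whether $E=PA$ holds at all orders in the density. It was shown in \cite{MMT} that the relation is a consequence of scale invariance, and that soft cores violate it already at the level of $B_2$. We can now give the violation at every order of the virial expansion.

At fixed $\kappa_j$, Eq.~(\ref{gT}) gives $\beta\partial_\beta g_j=(\omega_j^2-g_j^2)/2$. Differentiating (\ref{main}) in $E=\partial_\beta(\beta F)$ then yields
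\begin{equation}\label{shift}
E-PA=\frac{Ak_BT}{2\lambda_T^2}\left[-G_2\,\xi^2+G_3\,I_2(w)+O(k^{-4})\right].
\end{equation}
The leading term is positive as soon as one even channel has $\omega_j\neq0$ and $0<\varepsilon_j<\infty$. The entropy, enthalpy and Gibbs free energy follow from $F$, $E$ and $P$.

\subsection{Quantum-Dimension Weights}

So far a multiplet of total isospin $J$ has been counted $2J+1$ times. For $SU(2)_{k-2}$ anyons the natural weight is instead the quantum dimension $\sin[(2J+1)\pi/k]/\sin(\pi/k)$; see for instance \cite{NMG}. Adopting this weight amounts to inserting $e^{i\varphi Q^3_{\rm tot}}$ in the trace, with $\varphi=2\pi/k$.

The free energy is even in $\varphi$, so we need its $\varphi^2$ term only to first order in the interaction. The insertion multiplies the fugacity of each isospin component by a phase. It thereby adds $i\varphi\chi Q^3$ to the reduced density matrix $\xi\cdot1$, where $\chi=\eta(e^{\eta\xi}-1)$ is the derivative of $\xi$ with respect to the logarithm of the fugacity.

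The gauge vertex does not contribute at first order: its direct term is linear in the current, which is zero, and its exchange term vanishes. The free and contact terms give $\frac12\varphi^2\,\mathrm{tr}(Q^3)^2\,(\chi-a_1\chi^2)$. With these weights, one therefore has to add to (\ref{main})
\begin{equation}
\delta f=\frac{\pi^2}{k}\left(\tau\chi-\frac23Y\chi^2\right)+O(k^{-4}).
\end{equation}

\section{Conclusions}\label{concl}

We have extended the thermodynamics of the ideal NACS gas from the second virial coefficient to all of them, through third order in $1/k$, for any isospin and with soft-core $s$-wave conditions. The third coefficient was given in closed form at this order, and its difference between two mirror gases was found exactly. The full dependence of $B_3$ on $k$ remains open, as do boundary conditions with bound states or with soft cores in the odd channels.

\appendix

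\section{Computation of the lowest coefficients}\label{app}

\emph{The function $K_2$.} In (\ref{ph}) with $N=2$, put $m_1=m$ and $y=x_1-x_2$. The measure is $dy/n$ and the denominator is $[s(n-s)-m(n-m)y^2]/n$. The substitution $m\to n-m$ exchanges negative and positive $y$. The coefficient of $w^n$ in $K_2$ is therefore
\begin{equation}
2\sum_{m,s=1}^{n-1}\int_0^{y_{ms}}\frac{(1-y^2)\,dy}{s(n-s)-m(n-m)y^2},\qquad y_{ms}=\min\left(\frac sm,\frac{n-s}{n-m}\right).
\end{equation}
For $n=2,3$ the integrands are constant, and the results are $2$ and $3$.

For $n=4$, the five terms with $s=m$ or $s=4-m$ sum to $41/36$. The two terms with $s=2$, $m=1,3$ each equal $2/9-\ln(2+\sqrt3)/(12\sqrt3)$. The two terms with $m=2$, $s=1,3$ each equal $1/8+\ln(2+\sqrt3)/(16\sqrt3)$. Twice the total is the coefficient in (\ref{Kcoef}).

\emph{The functions $K_3$ and $\tilde K_3$.} At order $w^3$ all $m_i=1$, and $s=1,2$ contribute equally. The domain is an equilateral triangle of circumradius $R=\sqrt{2/3}$. If $r$ is the distance from its centre, the measure is $d^2r/\sqrt3$, the denominator is $R^2-r^2$, and $\sum_{i<i'}(x_i-x_{i'})^2=3r^2$. Radial integration up to $r=R/(2\cos\vartheta)$ gives
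\[
\cC=-2\sqrt3\int_0^{\pi/3}d\vartheta\,\ln\frac{\sin\vartheta\,\sin3\vartheta}{\sin^22\vartheta}=\frac4{\sqrt3}\,\mathrm{Cl}_2\!\left(\frac\pi3\right).
\]
Each of the two triangles has measure $1/2$, so the coefficient of $w^3$ in $\tilde K_3$ is $3R^2\cC-3=2\cC-3$.

\emph{The functions $I_2$ and $I_3$.} The distribution $\varrho=(1/2u)_+$ has Laplace transform $-\frac12(\ln p+\gamma_E)$. Its convolution powers obey
\[
\varrho^{*2}(u)=\frac12\left(\frac{\ln u}{u}\right)_+-\frac{\pi^2}{24}\,\delta(u),\qquad\varrho^{*3}(1)=-\frac{\pi^2}{16}.
\]
At order $w^2$ all $e_i=0$ and $\sum r_i=1/2$. The coefficient in $I_N$ is $2\varrho^{*N}(1)$, which is $0$ for $N=2$ and $-\pi^2/8$ for $N=3$.

At order $w^3$ one bubble has $e_i=\pm1$, in $2N$ ways. Let $u$ be the sum of the other $u_i$. The factor $1/(3-2u)$ of this bubble, multiplied by $1/\sum r_i$, equals $2/(4-3u)$. The coefficient is thus
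\[
4N\int_0^1du\,\frac{\varrho^{*(N-1)}(u)}{4-3u}.
\]
This equals $\ln4$ for $N=2$ and $-\pi^2/8-\frac32\mathrm{Li}_2(3/4)$ for $N=3$, which proves (\ref{Icoef}).

\section{Comparison with earlier results}\label{comp}

According to \cite{MTM}, $B_2$ is the average over the $d^2$ isospin states of Abelian coefficients. A regular odd channel gives $\lambda_T^2(1/4-\omega_j^2/2)$. An even channel with $\alpha=|\omega_j|$ gives $\lambda_T^2$ times
\[
-\frac14+\alpha-\frac{\alpha^2}{2}-\frac{2\alpha\sin\pi\alpha}{\pi}\int_0^\infty\frac{e^{-\varepsilon_jt}\,t^{\alpha-1}\,dt}{1+2t^\alpha\cos\pi\alpha+t^{2\alpha}}.
\]
An integration by parts turns this into
\[
-\frac14-\frac{\alpha^2}{2}+\frac2\pi\int_0^\infty dt\,e^{-t}\arctan\left[\tan\frac{\pi\alpha}{2}\,\tanh\left(\frac\alpha2\ln\frac{\varepsilon_j}{t}\right)\right].
\]
With the weight $e^{-t}$, the variable $-\ln t$ has mean $\gamma_E$ and variance $\pi^2/6$. Expanding in $\alpha$ at fixed $g_j/\alpha$, with $g_j$ as in (\ref{gT}), the last term becomes
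\[
g_j-\frac{\pi^2}{24}\,g_j(g_j^2-\alpha^2)+O(\alpha^4).
\]
The average over isospin states then reproduces (\ref{B2sc}).

For Abelian anyons, the second-order part of $B_4$ contains the term $\alpha^2\lambda_T^6\ln(2+\sqrt3)/(16\sqrt3)$ \cite{DO,MMO}. The logarithm in (\ref{B4hc}) reduces to it under $\tr\Omega^2\to\alpha^2$ and $d\to1$. The rational terms differ, because the Abelian gas also has diagrams with zero momentum transfer, which vanish here. Finally, the function $I_2$ already occurs in the planar Bose gas with a pure contact interaction, treated to second order in \cite{Ren}.

\end{document}
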